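\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Li}{{\rm Li}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cP}{{\cal P}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Transversity and the Collins Function from Thrust-Axis Data:\\ Beyond the Parton Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The thrust-axis Collins asymmetry $A_{12}$ in $e^+e^-\to h_1h_2X$, which set the normalization of the early extractions of transversity, is derived in QCD at leading power and to all orders in $\alpha_s$. It involves the standard transverse momentum dependent fragmentation functions and one soft correlation, whose azimuthal average is computed in closed form at two loops. The correlation cancels in a Bessel-weighted asymmetry. This asymmetry needs no correction to a $q\bar q$ axis and, at equal impact parameters, coincides with the weighted $A_0$ asymmetry. A formula for the valence transversity and the tensor charges follows, free of fragmentation models. No new fit is presented.
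\end{abstract}

The transversity distribution $\Delta_Tq$ is the least known of the three leading-twist quark distributions of the nucleon. Its first moment, the tensor charge, can be compared directly with lattice QCD.

Semi-inclusive deep inelastic scattering (SIDIS) measures the product of $\Delta_Tq$ and the Collins fragmentation function (FF)~\cite{Collins93}. The size of the latter is taken from $e^+e^-\to h_1h_2X$~\cite{BJM}, where two asymmetries are available: $A_{12}$, a $\cos(\varphi_1+\varphi_2)$ modulation around the thrust axis, and $A_0$, a $\cos2\varphi_0$ modulation around one of the hadrons.

Anselmino {\it et al.}~\cite{Ans07,Ans08} analysed the two processes together, with Gaussian transverse momentum dependent (TMD) functions. Ref.~\cite{Ans08} fitted the BELLE $A_{12}$ data~\cite{Belle08}, obtained the tensor charges $\Delta_Tu=0.59^{+0.14}_{-0.13}$ and $\Delta_Td=-0.20^{+0.05}_{-0.07}$ at $Q^2=0.8$ GeV$^2$, and left open the consequences of using $A_0$ instead. The two choices were compared numerically in Ref.~\cite{Ans13}. Later work added new data~\cite{BaBar,Belle19}, lattice constraints~\cite{JAM} and TMD evolution~\cite{KPSY,Zeng}. The evolution rests on a factorization theorem~\cite{CS} which covers $A_0$. For a single hadron, thrust-axis factorization has been developed in Refs.~\cite{KSZ,MRW,BS,DGSW}. To our knowledge, however, $A_{12}$ is still described by a parton model formula written around the $q\bar q$ axis~\cite{Boer08,FGH}, or by event generators~\cite{KL}.

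That axis is not observable, and the data of Refs.~\cite{Belle08,BaBar} were referred to it by a Monte Carlo factor $f$, about 1.66 at BELLE. Since $A_{12}$ is quadratic in the Collins FF, the extracted transversity scales as $f^{-1/2}$, positivity bounds apart. This is an effect of nearly 30\%, comparable to the errors quoted above. It is therefore worth deriving $A_{12}$ in QCD, for the axis which is actually measured. We obtain the factorization formula, Eq.~(\ref{fact}); its exact relation to $A_0$, Eq.~(\ref{equal}); its two-loop soft factor, Eqs.~(\ref{Rbar})--(\ref{Phi3}) and Table~\ref{tab}; and the resulting expression for transversity, Eq.~(\ref{trans}).

\begin{table}[t]
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|l|l|}
\hline
$k$ & $N_k$ & $\Phi_k(0)$ & $\Phi_k(L\to\infty)$\\
\hline
1 & $C_A$ & $-4\zeta_4$ & $\frac12\zeta_2L^2+\frac12\zeta_3L-\frac{39}{8}\zeta_4$\\
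2 & $T_Rn_f-2C_A$ & $3\zeta_2\ln2-2\zeta_2-\frac12\zeta_3$ & $\zeta_2L+\frac14\zeta_3-2\zeta_2$\\
3 & $\frac12C_A-T_Rn_f$ & $\frac13\Phi_2(0)+\frac1{18}-\frac5{36}\zeta_2$ & $(\frac13\zeta_2+\frac16)L+\frac1{12}\zeta_3-\frac59\zeta_2-\frac5{18}$\\
\hline
\end{tabular}
\end{center}
\vskip-0.4cm
\caption{Colour factors and limiting values of the two-loop soft correlation $\bar R=1-(\alpha_s/\pi)^2C_F\sum_kN_k\Phi_k(L)$, with $L=|\ln(b_2/b_1)|$ and $\zeta_n\equiv\zeta(n)$.\label{tab}}
\end{table}

We consider spinless hadrons and massless quarks, at c.m.\ energy $Q$. The thrust axis $\hat{\bm t}$ of all final particles points into the hemisphere of $h_1$ and makes an angle $\theta$ with the beam. The hadrons have energy fractions $z_i=2E_i/Q$ and transverse momenta $\bm P_i=z_i\bm q_i$. Both azimuths $\varphi_i$ are measured around $\hat{\bm t}$ from the lepton plane. We work at leading power in $\lambda\sim q_i/Q$. Up to $O(\lambda)$ corrections, $\bm q_T=\bm q_1+\bm q_2$ is the transverse momentum of $h_1$ relative to $h_2$, divided by $z_1$, and its azimuth is $\varphi_0$.

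A quark moving along $\hat{\bm k}$ with transverse spin $\bm s$ fragments with density $D(z,j)+C(z,j)\,(\hat{\bm k}\times\hat{\bm\jmath})\cdot\bm s$, where $\bm j$ is the hadron momentum transverse to $\hat{\bm k}$. In the notation of Ref.~\cite{Ans08}, $C=\frac12\Delta^ND_{h/q^\uparrow}$. We define
\be
\tilde D(z,b)=\int d^2\bm j\,J_0(bj/z)\,D(z,j)\,,\qquad
\tilde C(z,b)=\int d^2\bm j\,J_1(bj/z)\,C(z,j)\,.
\ee
Two standard results are taken as input, and our all-order statements have the same status as they do.
\begin{itemize}
\item[(i)] For $q_T\ll Q$ the leading final states consist of two jets and soft radiation. The current reduces to a hard coefficient, two collinear quark fields and two soft Wilson lines, and the three sectors decouple~\cite{CS,CJNR}.
\item[(ii)] The TMD FFs are the same in $e^+e^-$ and in SIDIS~\cite{Metz}, where the analogous factorization holds. Every leading-twist quark TMD $\tilde F$ obeys $\partial\ln\tilde F/\partial\ln\sqrt\zeta=\tilde K(b,\mu)$ and $d\ln\tilde F/d\ln\mu=\gamma(\mu,\zeta)$. Here $\zeta$ is the rapidity scale, and $\tilde K$ and $\gamma$ do not depend on spin or flavour~\cite{CS,EIS}.
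\end{itemize}

If both $q_i$ are of order $\lambda Q$, so is $q_T$. Our events are then a subset of those described by (i), and states with further hard jets are power suppressed. This differs from the single-hadron case~\cite{KSZ}, where the second hemisphere is unconstrained. A fixed cut such as $T>0.8$ has no effect at leading power, because $1-T=O(\lambda)$.

The axis is treated as for jet broadening~\cite{CJNR,BBN}. Let $\bm p_+(\hat{\bm t})$ be the total momentum in the hemisphere around a trial axis. The thrust is proportional to the maximum of $\bm p_+\cdot\hat{\bm t}$, where $\hat{\bm t}$ is parallel to $\bm p_+$. Under a rotation of order $\lambda$, $\bm p_+$ changes only if a soft particle lies within an angle $O(\lambda)$ of the dividing plane, which is a power correction. Hence the condition $\bm p_{+\perp}=0$ has one solution near the jets, and we may insert
\be
1=\frac{Q^2}{4}\int d\Omega\;\delta^2(\bm p_{+\perp})
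\ee
in the sum over states. Call $\bm\kappa_i$ the total transverse momentum of jet $i$, and $\bm K_i$ that of the soft particles in hemisphere $i$. Together with momentum conservation, the insertion gives $\delta^2(\bm\kappa_1+\bm K_1)\,\delta^2(\bm\kappa_2+\bm K_2)$.

Each collinear matrix element is invariant under the light-front transverse boosts which leave its Wilson line fixed. It therefore depends on $\bm P_i$ and $\bm\kappa_i$ only through
\be
\bm j_i=\bm P_i-z_i\bm\kappa_i=z_i(\bm q_i+\bm K_i)\,,\label{recoil}
\ee
and it is the usual TMD FF before the soft factor is included. Soft Wilson lines do not act on spin, and the massless vector vertex has a single Dirac structure. The transverse spin correlation of the pair thus keeps its Born form, $\sin^2\theta\,(s_x\bar s_x-s_y\bar s_y)$ relative to $1+\cos^2\theta$, with $x$ in the lepton plane. Contraction with the two Collins vectors, for opposite directions $\hat{\bm k}$, gives $\sin^2\theta\cos(\varphi_{j_1}+\varphi_{j_2})\,C\,C$. Two gluon jets are forbidden by charge conjugation.

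Now take the Fourier transform
\be
W(\bm b_1,\bm b_2)=\int d^2\bm P_1\,d^2\bm P_2\;e^{i\bm b_1\cdot\bm q_1+i\bm b_2\cdot\bm q_2}\,
\frac{d\sigma}{d\Omega\,dz_1dz_2\,d^2\bm P_1d^2\bm P_2}\,,\qquad b_iQ\gg1\,.
\ee
As usual, the region $q_i\sim Q$ is suppressed by the oscillating phase. By Eq.~(\ref{recoil}) the phase splits among the three sectors. Jet $i$ gives $\tilde D$, or $i\tilde C$ with $\varphi_{j_i}$ replaced by the azimuth $\beta_i$ of $\bm b_i$. The soft sector, with Wilson lines $Y_i$ along the jets, gives
\be
S(\bm b_1,\bm b_2)=\frac1{N_c}\sum_{X_s}{\rm Tr}\,\big|\langle X_s|{\rm T}\,Y_1^\dagger Y_2|0\rangle\big|^2\,e^{-i\bm b_1\cdot\bm K_1-i\bm b_2\cdot\bm K_2}\,.
\ee
We use the rapidity regulator of Ref.~\cite{CJNR}, which respects these boosts and treats the hemispheres symmetrically. The ordinary TMD soft factor is $S(\bm b,\bm b)$, and a standard TMD FF at $\zeta=Q^2$ contains its square root. Supplying these square roots we find
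\be
W=\sigma_0\,R(\bm b_1,\bm b_2)\sum_qH_q\Big[(1+\cos^2\theta)\,\tilde D_{h_1/q}\tilde D_{h_2/\bar q}
-\sin^2\theta\cos(\beta_1+\beta_2)\,\tilde C_{h_1/q}\tilde C_{h_2/\bar q}\Big]\,,\label{fact}
\ee
\be
R(\bm b_1,\bm b_2)=\frac{S(\bm b_1,\bm b_2)}{\sqrt{S(\bm b_1,\bm b_1)\,S(\bm b_2,\bm b_2)}}\,.\label{Rdef}
\ee
The sum runs over quarks and antiquarks, $\sigma_0=N_c\alpha^2/4Q^2$, and $H_q=e_q^2[1+O(\alpha_s)]$ is the hard factor of the $A_0$ theorem. The FFs of hadron $i$ are evaluated at $(z_i,b_i;\mu,\zeta=Q^2)$.

The function $R$ is the only new object. It is independent of $Q$, of $z_i$, of flavour and of the hadron species, and $R(\bm b,\bm b)=1$. Since $\gamma$ does not depend on $b$, the sum in Eq.~(\ref{fact}) is finite and $\mu$ independent for $b_1\ne b_2$ just as for $b_1=b_2$. So is $W$, and therefore so is $R$. By rotational invariance, $R$ depends on the azimuths only through $\beta_1-\beta_2$. We denote its average over this angle by $\bar R(b_1,b_2)$.

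The angles $\beta_1+\beta_2$ and $\beta_1-\beta_2$ can be averaged independently. Inverting the transform and averaging over $\varphi_1-\varphi_2$, as the experiments do, we obtain
\be
\frac{d\sigma}{d\Omega\,dz_1dz_2\,d^2\bm P_1d^2\bm P_2}=\sigma_0\big[(1+\cos^2\theta)F_0+\sin^2\theta\cos(\varphi_1+\varphi_2)F_1\big]\,,\label{mom}
\ee
\be
F_n=\int\prod_{i=1}^2\frac{b_i\,db_i}{2\pi z_i^2}\,J_n(b_iq_i)\;\bar R(b_1,b_2)\sum_qH_q\,\tilde X^{(n)}_{h_1/q}\tilde X^{(n)}_{h_2/\bar q}\,,\label{Fn}
\ee
with $X^{(0)}=D$ and $X^{(1)}=C$. The formula used in Ref.~\cite{Ans08} follows if $\bar R=1$ and TMD evolution is neglected. Notice that Eq.~(\ref{mom}) refers to the true thrust axis. Soft recoil is already contained in the evolved FFs and in $\bar R$, so the factor $f$ must be removed from data before they are compared with it.

The same $\bar R$ appears in $F_0$ and $F_1$. This allows us to extend the Bessel weighting of Ref.~\cite{BGMP} to two impact parameters. With $[\,\cdot\,]$ denoting the weighted sum over pairs at fixed $\theta,z_1,z_2$, define
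\be
\cA_{12}=\frac{1+\cos^2\theta}{\sin^2\theta}\,\frac{[2\cos(\varphi_1+\varphi_2)J_1(b_1q_1)J_1(b_2q_2)]}{[J_0(b_1q_1)J_0(b_2q_2)]}\,,\qquad
\cA_0=\frac{1+\cos^2\theta}{\sin^2\theta}\,\frac{[2\cos2\varphi_0\,J_2(bq_T)]}{[J_0(bq_T)]}\,.
\ee
The brackets in $\cA_{12}$ are the averages of $-2\cos(\beta_1+\beta_2)W$ and of $W$ over both azimuths. Each is proportional to $\bar R$. The brackets in $\cA_0$ are the averages of $-2\cos2\beta\,W$ and of $W$ on the diagonal $\bm b_1=\bm b_2$, where $R=1$. Therefore
\be
\cA_{12}(b_1,b_2)=\frac{\sum_qH_q\,\tilde C_{h_1/q}(z_1,b_1)\,\tilde C_{h_2/\bar q}(z_2,b_2)}{\sum_qH_q\,\tilde D_{h_1/q}(z_1,b_1)\,\tilde D_{h_2/\bar q}(z_2,b_2)}\,,\qquad
\cA_{12}(b,b)=\cA_0(b)\,.\label{equal}
\ee
These relations hold to all orders, for any shape of the FFs and any non-perturbative $R$, wherever the denominators do not vanish. They answer the question left open in Ref.~\cite{Ans08}. The weighted asymmetries must agree. The unweighted ones need not give the same Collins FF in a parton model fit, because only $A_{12}$ contains $\bar R$.

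Eq.~(\ref{equal}) also survives a finite resolution on the axis. A small tilt of $\hat{\bm t}$ shifts $\bm q_1$ by some $\bm\delta$ and $\bm q_2$ by $-\bm\delta$. If the tilt is isotropic and independent of the event, $W$ is multiplied by a function of $|\bm b_1-\bm b_2|$ equal to 1 at the origin. This only redefines $R$. Errors which are anisotropic, or correlated with the hadrons, still need an experimental correction.

For unweighted data $\bar R$ is needed. At $b_i\ll1/\Lambda_{\rm QCD}$ it has no one-loop term, and we find
\be
\bar R=1-\Big(\frac{\alpha_s}{\pi}\Big)^2C_F\sum_{k=1}^3N_k\,\Phi_k(L)+O(\alpha_s^3)\,,\label{Rbar}
\ee
with $N_k$ and $L$ as in Table~\ref{tab}. Writing $\xi=e^{-L}$,
\begin{align}
\Phi_1={}&\frac{\zeta_2}{2}L^2+\frac{\zeta_3}{2}L-\frac{39}{8}\zeta_4-2\,\Li_4(-\xi)
+4\sum_{p,r\ge1}\frac{(-1)^{p-1}\,\xi^{p+2r}}{p^2(p+2r)^2}\nonumber\\
&-\Big(\frac{\zeta_2}{2}+\frac{L^2}{4}\Big)\Li_2(\xi^2)-\frac L2\,\Li_3(\xi^2)-\frac38\,\Li_4(\xi^2)\,,\label{Phi1}\\
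\Phi_2={}&\zeta_2L+\frac{\zeta_3}{4}-2\zeta_2+3\zeta_2\ln(1+\xi)+\frac{L^2}{2}\ln(1-\xi^2)-L\,\Li_2(\xi^2)-\frac34\,\Li_3(\xi^2)\,,\label{Phi2}\\
\Phi_3={}&\frac13\Phi_2+E(L)+\frac{\zeta_2}{9}-\frac5{18}\,,\qquad
E(L)=\frac16\Big(L\coth L+\frac{L^2}{\sinh^2L}\Big)-\frac{\zeta_2}{2(1+\cosh L)}\,.\label{Phi3}
\end{align}
The double sum is a harmonic polylogarithm of weight four, equal to $3\zeta_4/16$ at $\xi=1$.

To derive this, note that the measurement in $S$ is a product over particles. By non-Abelian exponentiation~\cite{NAE}, $\ln S$ at two loops consists of one-particle terms and of correlated pairs. All terms confined to one hemisphere cancel in Eq.~(\ref{Rdef}), by the symmetry between the hemispheres. What remains is a pair with one parton on each side.

Let the partons have transverse momenta $\bm k_1,\bm k_2$, relative azimuth $\phi$ and rapidity difference $y>0$. Set
\[
\eta=\ln\frac{k_2}{k_1}\,,\quad c=\cosh y\,,\quad s=\sinh y\,,\quad A=c-\cos\phi\,,\quad B=c+\cosh\eta\,.
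\]
In these variables the correlated double soft emission factor of Ref.~\cite{CG}, summed over $gg$ and $q\bar q$, reads $4g^4C_F\sum_kN_kw_k/(k_1^2k_2^2)$, with
\be
w_1=\frac{1+(c+2\cosh\eta)\cos\phi}{AB}=\frac{2c-s^2/B}{A}-1-\frac{\cosh\eta}{B}\,,\qquad
w_2=\frac1{AB}\,,\qquad w_3=\frac{s^2}{A^2B^2}\,.
\ee
The measure for each parton is $d^2\bm k\,dy/16\pi^3$. Integrating over the mean rapidity, with the partons on opposite sides, gives a factor $y$. The $w_k$ are symmetric under $\bm k_1\leftrightarrow\bm k_2$, so the phases from the three soft factors in Eq.~(\ref{Rdef}) combine into
\be
-\tfrac12\big(e^{-i\bm b_1\cdot\bm k_1}-e^{-i\bm b_2\cdot\bm k_1}\big)\big(e^{-i\bm b_1\cdot\bm k_2}-e^{-i\bm b_2\cdot\bm k_2}\big)\,.
\ee
This vanishes when either parton is soft, while the factor $y$ makes the collinear singularity at $y=\phi=0$ integrable. All regulators can be removed.

Averaging over the overall azimuth turns each phase into a $J_0$. The overall scale is then integrated with $\int_0^\infty(dk/k)[J_0(uk)-J_0(vk)]=\ln(v/u)$. With $t=e^{\eta+i\phi}$, $\omega=(b_2/b_1)e^{i(\beta_1-\beta_2)}$ and $\av{\cdot}$ the average over $\phi$, the complete two-loop term is
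\be
\ln R=-\Big(\frac{\alpha_s}{\pi}\Big)^2\frac{C_F}{2}\sum_kN_k\int_{-\infty}^\infty d\eta\int_0^\infty y\,dy\,
\Big\langle w_k\ln\Big|\frac{(1+\omega t)(\omega+t)}{\omega(1+t)^2}\Big|\Big\rangle\,.
\ee
For $\eta>0$ the logarithm, averaged over the phase of $\omega$, equals $\max(L-\eta,0)-\ell$, where $\ell=\ln|1+e^{-\eta+i\phi}|^2$. Negative $\eta$ contributes equally. Hence
\be
\Phi_k(L)=\int_0^Ld\eta\,(L-\eta)\rho_k(\eta)-c_k\,,\qquad
\rho_k=\int_0^\infty y\,dy\,\av{w_k}\,,\qquad
c_k=\int_0^\infty d\eta\int_0^\infty y\,dy\,\av{w_k\ell}\,.\label{split}
\ee

The angular averages follow from $\av{\cos p\phi/A}=e^{-py}/s$ and $A^{-2}=-s^{-1}\partial_yA^{-1}$. With $\epsilon=\coth y-1$ we have $\av{w_1}=2\epsilon+e^{-y}/B$, $\av{w_2}=1/(sB)$ and $\av{w_3}=c/(sB^2)$. Partial fractions in $e^{-y}$ give
\begin{align}
\rho_1&=\zeta_2-2\coth\eta\;\Li_2(-e^{-\eta})-\frac{2\zeta_2+\eta^2}{e^{2\eta}-1}\,,\qquad
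\rho_2=\frac{3\zeta_2}{2(1+\cosh\eta)}-\frac{\eta^2}{2\sinh^2\eta}\,,\nonumber\\
\rho_3&=\frac{d\,(\rho_2\cosh\eta)}{d\cosh\eta}=\frac13\rho_2+E''(\eta)\,.
\end{align}
We expand in $e^{-\eta}$ and integrate twice, term by term. The values at the origin are fixed by
\[
\int_0^\infty(\rho_1-\zeta_2)\,d\eta=\tfrac12\zeta_3\,,\quad
\int_0^\infty\eta\,(\rho_1-\zeta_2)\,d\eta=\tfrac78\zeta_4\,,\quad
\int_0^\infty\rho_2\,d\eta=\zeta_2\,,\quad E(0)=\tfrac13-\tfrac14\zeta_2\,,
\]
and $E'(0)=0$. This gives the $L$ dependence of Eqs.~(\ref{Phi1})--(\ref{Phi3}).

For the constants $c_k$, introduce
\[
m(y)=\ln(1+e^{-y})\,,\quad n(y)=\frac1{e^y+1}\,,\quad a(y)=y\epsilon\,,\quad l(y)=-\ln(1-e^{-2y})\,,
\]
together with $m_+=m(\eta+y)$, $n_\pm=n(\eta\pm y)$ and $\tau=s/B=n_--n_+$. Since $\av\ell=0$ and $\av{\ell/A}=2m_+/s$,
\be
\av{w_1\ell}=2m_+(2\coth y-\tau)\,,\qquad\av{w_2\ell}=\frac{2m_+\tau}{s^2}\,,\qquad
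\av{w_3\ell}=\frac{2\tau^2(n_++m_+\coth y)}{s^2}\,.
\ee
All integrals below run from 0 to $\infty$, and primes denote $d/dy$. We need
\[
\int n_+^2\,d\eta=m-n\,,\qquad\int n_+n_-\,d\eta=m-\frac a2\,,\qquad\int n_+\,\partial_\eta n_-\,d\eta=\frac{n^2}{2}+\frac{a'}{4}\,,
\]
where the last follows by differentiating the second and integrating by parts. We also use $\partial_y\tau=-\partial_\eta(n_-+n_+)$ and $\tau^2=\tau\coth y-\partial_y\tau$. For $G(y)=\int m_+\tau\,d\eta$, which vanishes at $y=0$ and $y=\infty$, these relations give
\begin{align}
G'&=a-m\,,&\int m_+\tau^2d\eta&=G\coth y-G'-\Big(n-\frac a2\Big)\,,\nonumber\\
\int n_+\tau\,d\eta&=n-\frac a2\,,&\int n_+\tau^2d\eta&=\Big(n-\frac a2\Big)\coth y+\frac{a'}{4}\,.
\end{align}
Integrating by parts, with $(a+l)'=-y/s^2$, we get
\begin{align}
c_1&=-4\int y\coth y\;\Li_2(-e^{-y})\,dy+\int y^2G'\,dy=5\zeta_4-\zeta_4\,,\\
c_2&=2\int(a+l)(a-m)\,dy=2\big(\zeta_2-\tfrac12\zeta_3\big)-2\big(\tfrac32\zeta_2\ln2-\tfrac34\zeta_3\big)\,,\\
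c_3-\frac{c_2}{3}&=2\int\frac{y}{s^2}\Big[\Big(\coth^2y-\frac13\Big)G-G'\coth y+\frac{a'}{4}\Big]dy\,.
\end{align}
With $U=\epsilon/2-a'/3$ and $V=yc/(3s^3)+1/(6s^2)$, the last integrand equals
\[
(UG'-VG)'+\tfrac1{12}\,a'^2+\tfrac13\,a'n-\tfrac14\,\epsilon\,(a'+2n)\,.
\]
The total derivative contributes $\frac7{24}-\frac16\ln2$, because $G'(0)=1-\ln2$ and $G''(0)=-\frac12$. The other integrals are
\[
\int a'^2dy=\tfrac53-\tfrac23\zeta_2\,,\qquad\int a'n\,dy=\tfrac38\zeta_2-\tfrac14-\ln2\,,\qquad\int\epsilon(a'+2n)\,dy=\tfrac32-2\ln2\,.
\]
Thus $c_3=\frac13c_2+\frac5{36}\zeta_2-\frac1{18}$, which completes the derivation.

As a check, for $L\to\infty$ the coefficient of $(\alpha_s/2\pi)^2C_F$ in $\bar R$ becomes
\be
-\frac{\pi^2}{3}C_AL^2+\Big(\frac{11\pi^2-3-18\zeta_3}{9}\,C_A+\frac{6-4\pi^2}{9}\,T_Rn_f\Big)L+O(1)\,.
\ee
These are the leading~\cite{DS} and subleading~\cite{hemi} non-global logarithms known from hemisphere masses.

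For $b_1\sim b_2$ there are no large logarithms in $\bar R$. Eq.~(\ref{Rbar}) is then the only ingredient that an N$^3$LL resummation of $A_{12}$ requires beyond those of $A_0$. It is not negligible: for $n_f=3$, $\bar R(b,b)\simeq1+14.5\,(\alpha_s/\pi)^2$, a 13\% correction at $\alpha_s=0.3$. At large $b$, $R$ must be measured or modelled. The only symmetric, rotation-invariant quadratic form which vanishes on the diagonal is $|\bm b_1-\bm b_2|^2$, up to a factor. A Gaussian model therefore needs just one new parameter, $R=\exp(-g|\bm b_1-\bm b_2|^2)$.

Finally, we return to transversity. We use pion charge differences, as in Ref.~\cite{AKM}; a point-by-point extraction in the parton model was made in Ref.~\cite{MBB}. Assume isospin symmetry, with pions from weak decays subtracted, and define the analysing power
\be
\cP(z,b)=\frac{\tilde C_{fav}-\tilde C_{unf}}{\tilde D_{fav}-\tilde D_{unf}}\,.
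\ee
By (ii), it is independent of $\mu$ and $\zeta$. Now form $\cA_{12}$ with unlike-sign minus like-sign pion pairs in both brackets, and call it $\cA^-_{12}$. Only $u$ and $d$ quarks and their antiquarks contribute, each with the same product of differences. The hard factors cancel in Eq.~(\ref{equal}), leaving
\be
\cA^-_{12}(z_1,b_1;z_2,b_2)=\cP(z_1,b_1)\,\cP(z_2,b_2)\,,\qquad
\cP(z,b)=\pm\frac{\cA^-_{12}(z,b;z_*,b_*)}{\sqrt{\cA^-_{12}(z_*,b_*;z_*,b_*)}}\,.\label{P}
\ee
Here $(z_*,b_*)$ is any reference point with $\cP\ne0$, and the sign is the usual overall ambiguity.

Eq.~(\ref{P}) predicts that $\cA_{12}^-$ is independent of $Q$ and forms a non-negative matrix of rank one, which BELLE and BaBar data can test. It also shows what the thrust axis adds to $A_0$. The tensor charge requires small $b$, where $\cP=O(b)$ up to logarithms. There the $A_0$ signal is of second order in $b$, whereas $\cA_{12}^-$ is of first order, since $b_*$ can be kept where the Collins effect is large.

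In SIDIS, let $\cA_p$ be the ratio of the $J_1(bP_T/z)$ moment of the structure function $F_{UT}^{\sin(\phi_h+\phi_S)}$ to the $J_0(bP_T/z)$ moment of $F_{UU}$, both for $\pi^+-\pi^-$ on a proton. The convolutions become products~\cite{BGMP}:
\be
\cA_p(x,z,b)=\cP(z,b)\,\frac{4\Delta_T\tilde u_v-\Delta_T\tilde d_v}{4\tilde u_v-\tilde d_v}\,,
\ee
where $\tilde q_v(x,b)$ and $\Delta_T\tilde q_v(x,b)$ are the $J_0$ transforms of the quark minus antiquark TMDs. The neutron asymmetry $\cA_n$ has $u\leftrightarrow d$. The factor 4 is the ratio of the $u$ and $d$ hard factors, and is first corrected by a singlet term of order $\alpha_s^3$. Solving the two equations,
\be
\Delta_T\tilde u_v\mp\Delta_T\tilde d_v=\frac{\cA_p\,(4\tilde u_v-\tilde d_v)\mp\cA_n\,(4\tilde d_v-\tilde u_v)}{(4\pm1)\,\cP(z,b)}\,,\label{trans}
\ee
with $\cP$ given by Eq.~(\ref{P}).

Apart from the unpolarized TMDs, the right-hand side contains only measurable asymmetries, each of which may be taken at its own $Q$. No model of the FFs, of $R$ or of the Collins--Soper kernel is needed to connect the two experiments. Nor is the twist-3 evolution of the Collins FF, which had to be truncated in Ref.~\cite{KPSY}.

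The tensor charges follow at small $b$, with $\mu=\sqrt\zeta=2e^{-\gamma_E}/b$. The one-loop matching coefficients of $\tilde q$ and $\Delta_T\tilde q$ differ only by $(\alpha_sC_F/2\pi)(1-w)$, with $w$ the momentum fraction, and the latter is purely local~\cite{BP}. Thus $\Delta_Tu\mp\Delta_Td$ at the scale $\mu$ is the integral over $0<x<1$ of the right-hand side of Eq.~(\ref{trans}), with
\be
\tilde q_v(x,b)\;\to\;q_v(x,\mu)+\frac{\alpha_sC_F}{2\pi}\int_x^1\frac{dw}{w}\,(1-w)\,q_v(x/w,\mu)\,.
\ee
The corrections are $O(\alpha_s^2)$ and $O(b^2\Lambda_{\rm QCD}^2)$. The perturbative ones can be included with the known two- and three-loop coefficients~\cite{match}.

We conclude that the $e^+e^-$ observable of Ref.~\cite{Ans08} can be treated in QCD to the same accuracy as $A_0$, and that it determines the Collins analysing power without reference to a $q\bar q$ axis. What we have improved is the theory of the extraction; we have not obtained new values of the tensor charges. Existing data at small $P_i$ can be fitted with Eq.~(\ref{mom}), once the factor $f$ is undone. Eqs.~(\ref{equal}), (\ref{P}) and (\ref{trans}) require weighted moments, with acceptance extending well beyond $q_i=1/b_i$, which to our knowledge have not been published. Power corrections, including the radiative background, have not been computed here. The tensor charges also require a wide range in $x$ and a window $\Lambda_{\rm QCD}\ll1/b\ll Q$ in SIDIS, which points to the Electron-Ion Collider.

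\end{document}
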